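\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Sharp bounds for finite Morse index solutions]{Sharp bounds for finite Morse index solutions\\ to supercritical elliptic equations in nonconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonnegative solutions of $-\Delta u=f(u)$ with zero boundary values and Morse index at most $k$. Figalli and Zhang bounded them in convex domains of dimension $3\le n\le 9$, for positive nondecreasing $f$ with $tf(t)\ge(2^*+\epsilon)F(t)$ at infinity, where $F$ is the primitive of $f$. We prove that:\\
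- a bound holds in all $C^1$, convex, or Lipschitz polyhedral domains, and in all Lipschitz domains if $n=3$, for $f$ that need not be monotone and may change sign;\\
- the growth condition can be relaxed to $t-2^*F(t)/f(t)\to+\infty$, and no finite limit suffices;\\
- under the original growth condition $\|u\|_{L^\infty}\le C^{k+1}$, and the exponential rate is optimal;\\
- the same holds for $n\ge10$ below the Joseph--Lundgren exponent.\\
As a by-product, stable solutions are bounded up to the boundary for $3\le n\le9$ and every nonnegative nondecreasing $f$, convex or not.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain with outer normal $\nu$, and let $f\in C^1([0,\infty))$. We are interested in functions $u\in C^2(\Omega)\cap C(\overline\Omega)$ such that
\begin{equation}\label{equ}
-\Delta u=f(u)\ \text{ and }\ u\ge0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .
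\end{equation}
Write $F(t):=\int_0^tf$ and $2^*:=\frac{2n}{n-2}$. Solutions are critical points of $\int_\Omega\big(\frac12|\nabla u|^2-F(u)\big)$, whose Hessian at $u$ is
$$
Q_u(\xi):=\int_\Omega\big(|\nabla\xi|^2-f'(u)\xi^2\big).
$$
For $U\subset\Omega$ open, the \emph{Morse index} $\ind(u,U)$ is the largest dimension of a subspace of $C^1_c(U)$ on which $Q_u$ is negative definite. If it is zero, $u$ is called \emph{stable} in $U$. An $L^\infty$ bound on $u$ clearly bounds the index. Our subject is the converse.

\subsection{From the Morse index to $L^\infty$ bounds}
Bahri and Lions \cite{BL} proved the converse for subcritical power-type nonlinearities, and Yang \cite{Y} obtained subcritical bounds that are polynomial in the index. At critical growth the converse fails because of bubbling. Supercritical powers and the exponential were treated through Liouville theorems by Farina, Dancer, and Dancer--Farina \cite{Fa,D,DF}.

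General supercritical nonlinearities were reached by Figalli and Zhang \cite[Theorem 1.1]{FZ}, building on the regularity theory for stable solutions of Cabr\'e, Figalli, Ros-Oton, and Serra \cite{CFRS}. They assume that $3\le n\le9$, that $\Omega$ is convex, and that $f$ is nondecreasing with $f(0)>0$ and
\begin{equation}\label{AR}
tf(t)\ge(2^*+\epsilon)F(t)>0\qquad\text{for all }t\ge t_0,
\end{equation}
for some $\epsilon,t_0>0$. They then bound the solutions of $-\Delta u=\lambda f(u)$ of index at most $k$, uniformly for $\lambda\in[0,\hat\lambda]$ and for $f$ in a $C^1_\loc$-compact family. Their proof is by compactness and gives no rate in $k$. They suggest that the result should extend to smooth star-shaped domains and, for particular $f$, to $n\ge10$. Kumagai \cite{K} later proved a planar analogue in strictly convex domains. We know of no improvement of \cite{FZ} for $n\ge3$.

\subsection{Main result: the index controls the solution under a sharp growth condition}
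We replace \eqref{AR} by
\begin{equation}\label{sharp}
tf(t)\ge2^*F(t)>0\ \text{ for all }t\ge t_0,\qquad \lim_{t\to\infty}\Big(t-2^*\frac{F(t)}{f(t)}\Big)=+\infty,
\end{equation}
where $t_0>0$. If $f$ and $F$ are eventually positive, the first condition follows from the second for large $t_0$. Only when $n\ge10$, we also require that
\begin{equation}\label{JL}
tf(t)\le(p+1)F(t)\ \text{ for all }t\ge t_0,\quad\text{for some }1<p<p_{JL}:=1+\frac4{n-4-2\sqrt{n-1}},
\end{equation}
with $p_{JL}=\infty$ if $n=10$. Convexity of the domain is replaced by the following property.

\begin{defn}
A bounded Lipschitz domain $\Omega$ is \emph{almost conical} if for every $\delta>0$ there is $J$ such that, for each $z\in\overline\Omega$, the inequality
\begin{equation}\label{conical}
|(x-z)\cdot\nu(x)|\le\delta|x-z|
\end{equation}
holds for a.e.\ $x\in\partial\Omega$ outside at most $J$ of the shells $\{2^i\le|x-z|<2^{i+1}\}$, $i\in\mathbb Z$.
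\end{defn}

All bounded $C^1$ domains, convex domains, and Lipschitz polyhedra are almost conical (Appendix~\ref{app:dom}).

\begin{thm}\label{main}
Let $n\ge3$, and let $\Omega\subset\R^n$ be a bounded Lipschitz domain, almost conical if $n\ge4$. Let $f\in C^1([0,\infty))$ satisfy \eqref{sharp}, and also \eqref{JL} if $n\ge10$. Let $0<\check\lambda\le\lambda\le\hat\lambda$, and let $u$ solve \eqref{equ} with $\lambda f$ in place of $f$, with $\ind(u,\Omega)\le k$. Then:
\begin{enumerate}
\item[(i)] $\|u\|_{L^\infty(\Omega)}\le C(k,f,\Omega,\check\lambda,\hat\lambda)$.
\item[(ii)] If \eqref{AR} holds, then $\|u\|_{L^\infty(\Omega)}\le C^{k+1}$ with $C=C(f,\Omega,\check\lambda,\hat\lambda)$.
\item[(iii)] If $\Omega$ is star-shaped, these constants do not depend on $\check\lambda$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:dep}
In (ii), assuming as we may that $\epsilon\le1$, the constant depends on $f$ only through $\epsilon$, $t_0$, $p$, a lower bound for $F(t_0)$, and an upper bound for $|f|$ on $[0,7t_0/\epsilon]$. Hence Theorem~\ref{main} contains \cite[Theorem 1.1]{FZ}, including its uniformity in $f$ and $\lambda$.
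\end{rem}

\begin{rem}
Let $p_S:=\frac{n+2}{n-2}$. The nonlinearities $t^{p_S}\log(e+t)$ and $t^{p_S}-t^q$, with $\max\{1,p_S-1\}<q<p_S$, satisfy \eqref{sharp} but not \eqref{AR}. The second one changes sign and has exactly critical growth.
\end{rem}

\subsection{About Theorem \ref{main}: a quantitative form, optimality, and tools}

\subsubsection{A Harnack inequality}
Set
$$
\theta:=t_0+\max_{[0,t_0]}|f|,\qquad T(K):=\min\big\{T\ge K:\ (t-K)f(t)\ge2^*F(t)\ \text{ for all }t\ge T\big\}\quad(K\ge t_0).
$$
The limit in \eqref{sharp} says exactly that the nondecreasing function $T$ is finite. Theorem~\ref{main} will follow from an estimate in which $f$ enters only through $\theta$, $T$, and $p$.

\begin{thm}\label{harnack}
Let $\Omega$ and $f$ be as in Theorem~\ref{main}, and let $B_*\Subset\Omega$ be a ball. There is an integer $C=C(\Omega,B_*,p)$ with the following property. If $u$ solves \eqref{equ}, $\ind(u,\Omega)\le k$, and $a\ge\inf_{B_*}u+\theta$, then
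$$
\|u\|_{L^\infty(\Omega)}\le\underbrace{\Phi\circ\dots\circ\Phi}_{C(k+1)\text{ times}}(a),\qquad\text{where}\quad\Phi(a):=a\Big(\frac{T(Ca)}a\Big)^{C}.
$$
In particular, if \eqref{AR} holds with $\epsilon\le1$, then for some $C'=C'(\Omega,B_*,p)$
\begin{equation}\label{exp}
\|u\|_{L^\infty(\Omega)}\le(2/\epsilon)^{C'(k+1)}\big(\inf_{B_*}u+\theta\big).
\end{equation}
\end{thm}

\subsubsection{Optimality}
Appendix~\ref{app:ex} shows that $+\infty$ in \eqref{sharp} cannot be replaced by any finite number, that the exponential rate in (ii) is attained, that (iii) fails in an annulus, and that $p_{JL}$ cannot be reached when $n\ge11$. We do not know whether Theorem~\ref{main} holds in every Lipschitz domain when $n\ge4$, and we do not treat sign-changing solutions.

\subsubsection{Main tools}
We fix a point $z$ and follow the size of $u$ along the dyadic scales around it. At all but $C(k+1)$ scales, $u$ is stable in a wide annulus and the boundary is either absent or nearly a cone. Each exceptional scale costs a constant factor. The other scales form at most $C(k+1)$ runs, which we call \emph{necks}, and three results let us cross a neck of any length:\\
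(i) Energy estimates for stable solutions up to a Lipschitz boundary (Proposition~\ref{prop:energy}).\\
(ii) A decay estimate, by which the influence of the inner end of a neck decays strictly faster than $|x-z|^{-(n-2)/2}$ (Proposition~\ref{prop:decay}).\\
(iii) A Pohozaev inequality for the energy below a level $K$ (Lemma~\ref{lem:poho}), which is where \eqref{sharp} enters.

Several ideas come from earlier work. Combining stability on disjoint sets with a local Pohozaev identity is the strategy of \cite{FZ}. The test function $x\cdot\nabla u$ with a power weight, and the reduction to $0$-homogeneous limits, are from \cite{CFRS}. We use the negative part of this function, a familiar device in monotonicity proofs. Lemma~\ref{lem:int} follows \cite{CFRS,C1}. Lemma~\ref{lem:limit}(ii) is close in spirit to the interior rigidity result of Huang, Zhou, and Zou \cite{HZZ}, which we do not use. The three-annulus argument is in the style of Simon \cite{S}, and the count of nonconical scales is in the style of Cheeger and Naber \cite{CN}.

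\subsection{An application to stable solutions}
The boundary estimates for stable solutions in \cite{CFRS,C1,E} require $f\ge0$, $f'\ge0$, $f''\ge0$, and a boundary of class at least $C^{1,1}$. Cabr\'e \cite[\S3.5.5]{C2} asks whether the conditions on $f$ can be relaxed, and work on the boundary problem is announced in \cite{HZZ}. For the $L^\infty$ bound, our argument removes the convexity of $f$. No growth condition is needed.

\begin{thm}\label{stable}
Let $3\le n\le9$, let $\Omega$ and $B_*$ be as in Theorem~\ref{harnack}, and let $f\in C^1([0,\infty))$ be nonnegative and nondecreasing. Every stable solution of \eqref{equ} satisfies $\|u\|_{L^\infty(\Omega)}\le C(\Omega,B_*)\inf_{B_*}u$.
\end{thm}

\subsection{Structure of the paper}
Section~\ref{sec:tools} develops the three tools, and Section~\ref{sec:proof} proves the theorems. Appendix~\ref{app:dom} deals with almost conical domains and Appendix~\ref{app:ex} with optimality.

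\section{Technical tools: estimates along necks}\label{sec:tools}

In this section $\Omega$ is any bounded Lipschitz domain and $u$ solves \eqref{equ}. Unless stated otherwise we assume only that
\begin{equation}\label{weak}
tf(t)\ge F(t)\ge0\qquad\text{for all }t\ge t_0,
\end{equation}
together with \eqref{JL} if $n\ge10$. Thus $\Delta u\le\theta$, the function $G(t):=F(t)/t$ is nondecreasing on $[t_0,\infty)$, and $|F(t)|\le tf(t)+2\theta^2$ for all $t\ge0$. We extend $u$ by zero, so that $u\in H^1(\R^n)$. We write $d(x):=\operatorname{dist}(x,\partial\Omega)$ and $w^-:=\max\{-w,0\}$, and $mB$ is the ball concentric with $B$ and $m$ times larger. The constants $c,C$ depend only on $\Omega$ and $p$, except for those bounding a given sequence.

There are $L$ and $R_0\le1$ such that, in each ball $B_{R_0}(z)$ with $z\in\overline\Omega$, the domain coincides with the epigraph of an $L$-Lipschitz function in some direction $e=e_z$. Set $\kappa:=(8\sqrt{1+L^2})^{-1}$, so that $\nu\cdot e\le-8\kappa$ there. We fix a power of two $r_0\ll R_0$, so small that all constructions at scales $r\le r_0$ stay inside such a ball. Given $z\in\overline\Omega$ and $r\le r_0$, let
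$$
P_r:=B_{\kappa r}(z+re),\quad A_r:=B_{2r}(z)\setminus \overline{B_{r/2}(z)},\quad N(r):=\theta+\fint_{P_r}u,\quad D(r):=r^{2-n}\int_{A_r}|\nabla u|^2 .
$$
Note that $8P_r\subset\Omega$, that $P_r\subset A_r$, and that $N(r)\to\theta+u(z)$ as $r\to0$.

Suppose $B_{4s}(x)\subset\Omega$ and $s\le1$. The standard estimates for nonnegative superharmonic functions, applied to $u+\theta(16s^2-|\cdot-x|^2)/2n$, give
\begin{equation}\label{mean}
\fint_{B_{2s}(x)}u\le C\big(\inf_{B_s(x)}u+\theta\big),\qquad\fint_{B_s(x)}|\nabla u|\le C\Big(\frac1s\fint_{B_{2s}(x)}u+\theta\Big).
\end{equation}
If moreover $B_{4s}(x)\subset B_{8r}(z)$, this ball is joined to $P_r$ by a Harnack chain of at most $C\log(16r/s)$ balls. So for some $\beta=\beta(\Omega)>0$,
\begin{equation}\label{chain}
\fint_{B_{2s}(x)}u\le C(r/s)^\beta N(r),\qquad N(r)\le C(r/s)^\beta\big(\inf_{B_s(x)}u+\theta\big).
\end{equation}
In particular there is $C_0\ge2$ such that
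\begin{equation}\label{doubling}
C_0^{-1}N(r)\le N(r/2)\le C_0N(r),\qquad N(r)\le C_0\big(\inf_{P_r}u+\theta\big).
\end{equation}
Poincar\'e's inequality on $A_r\cup A_{r/2}$ gives
\begin{equation}\label{poinc}
|N(r)-N(r/2)|\le C\big(D(r)+D(r/2)\big)^{1/2}.
\end{equation}
If $m:=N(r)/(2C_0)\ge\theta$, then $u\ge m$, and hence $f(u)\ge G(m)$, on $P_r$. Testing the equation with a cutoff in $P_r$, we get
\begin{equation}\label{Fbound}
r^2G\Big(\frac{N(r)}{2C_0}\Big)\le CD(r)^{1/2}\qquad\text{whenever }N(r)\ge2C_0\theta .
\end{equation}

Since $\Delta u$ is bounded, $u$ is the sum of a $C^1(\R^n)$ potential and a harmonic function with Lipschitz boundary values. By \cite{JK,V}, $\nabla u$ therefore has a nontangential maximal function in $L^2(\partial\Omega)$ and nontangential limit $u_\nu\nu$ a.e. This justifies Green's formula and the Rellich--Pohozaev identity: for every Lipschitz vector field $X$,
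\begin{equation}\label{rellich}
\int F(u)\dv X=-\int_\Omega f(u)X\cdot\nabla u=\frac12\int_{\partial\Omega}u_\nu^2\,X\cdot\nu+\int\Big(\frac12|\nabla u|^2\dv X-\nabla u\cdot DX\,\nabla u\Big).
\end{equation}

We start with the interior energy estimate. For $v\in C^2$ put $\mathbf n:=\nabla v/|\nabla v|$ and $\mathcal A^2:=|D^2v|^2-|D^2v\,\mathbf n|^2$ where $\nabla v\ne0$, and $\mathcal A:=0$ elsewhere. In an orthonormal frame containing $\mathbf n$ one sees that $|\Delta v-v_{\mathbf{nn}}|\le\sqrt n\,\mathcal A$ and $|D^2v\,\mathbf n|\le|\Delta v|+C\mathcal A$. Consequently
\begin{equation}\label{div}
\big|\dv(|\nabla v|^\gamma\nabla v)-(1+\gamma)|\nabla v|^\gamma\Delta v\big|\le\gamma\sqrt n\,|\nabla v|^\gamma\mathcal A\qquad\text{for }0<\gamma\le1 .
\end{equation}

\begin{lem}\label{lem:int}
Let $v\in C^2(B_2)$ be a stable solution of a semilinear equation with $C^1$ nonlinearity, and let $\Delta v\le b$ with $b\ge0$. Then
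$$
\|\mathcal A\|_{L^2(B_1)}+\|\nabla v\|_{L^{2n/(n-1)}(B_1)}\le C\big(\|\nabla v\|_{L^2(B_2)}+b\big).
$$
\end{lem}

\begin{proof}
Let $\eta\in C_c^\infty(B_2)$ equal $1$ on $B_1$. Stable solutions satisfy the Sternberg--Zumbrun inequality $\int\mathcal A^2\eta^2\le\int|\nabla v|^2|\nabla\eta|^2$, see \cite{SZ} or \cite[Lemma 2.3]{CFRS}. Using $|\Delta v|\le2b-\Delta v$, then \eqref{div} with $\gamma=1$, and integrating by parts, we find $\int|\nabla v||\Delta v|\eta^2\le C(\|\nabla v\|^2_{L^2(B_2)}+b^2)$. Since $|\nabla|\nabla v|^2|\le2|\nabla v|(|\Delta v|+C\mathcal A)$, the same bound holds for $|\nabla v|^2$ in $W^{1,1}(B_1)$. Sobolev's inequality concludes the proof.
\end{proof}

Near the boundary we use the flux $u_\nu$. From now on $g:=|\nabla u|+\theta$.

\begin{lem}\label{lem:flux}
For $x\in\partial\Omega$ and $r\le C r_0$,
\begin{align}
\fint_{B_r(x)}u&\le Cr\Big(r^{1-n}\int_{\partial\Omega\cap B_{4r}(x)}u_\nu^2\Big)^{1/2}+C\theta r^2,\label{hopf}\\
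\int_{\partial\Omega\cap B_r(x)}u_\nu^2&\le\frac Cr\int_{B_{2r}(x)\setminus B_{r/2}(x)}g^2 .\label{flux}
\end{align}
\end{lem}

\begin{proof}
Let $y=x-re_x$, which is at distance at least $8\kappa r$ from $\Omega$, and let $\varphi=(9-|\cdot-y|^2/r^2)_+^m$. For $m=m(n,\kappa)$ large, $\Delta\varphi\ge0$ in $\Omega$ and $\Delta\varphi\ge cr^{-2}$ in $\Omega\cap B_r(x)$. Green's formula $\int_\Omega u\Delta\varphi=\int_\Omega\varphi\Delta u-\int_{\partial\Omega}u_\nu\varphi$ and the bound $\Delta u\le\theta$ give \eqref{hopf}.

Next use \eqref{rellich} with $X=-\psi e_x$, where $\psi$ is a cutoff equal to $1$ on $B_r(x)$ and supported in $B_{3r/2}(x)$. The left side of \eqref{flux} is then at most $Cr^{-1}\int_{A'}(|\nabla u|^2+|F(u)|)$, where $A':=B_{3r/2}(x)\setminus B_r(x)$. Let $\zeta$ be a cutoff for $A'$ in $A:=B_{2r}(x)\setminus B_{r/2}(x)$. Then
$$
\int_{A'}|F(u)|\le\int\big(uf(u)+2\theta^2\big)\zeta=\int\big(\nabla u\cdot\nabla(u\zeta)+2\theta^2\zeta\big)\le C\int_Ag^2 .
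$$
The last step is Poincar\'e's inequality, as $u$ vanishes on a fixed fraction of $A$.
\end{proof}

We shall use the self-improvement of reverse H\"older inequalities \cite[Theorem 2]{IN}. Let $q>2$ and $m>1$. If $(\fint_Bg^q)^{1/q}\le C(\fint_{mB}g^2)^{1/2}$ for all balls with $mB\subset U$, then for each $\gamma\in(0,2]$
\begin{equation}\label{RH}
\Big(\fint_Bg^q\Big)^{1/q}\le C_\gamma\Big(\fint_{2B}g^\gamma\Big)^{1/\gamma}\qquad\text{for all balls with }2B\subset U .
\end{equation}

\begin{prop}\label{prop:energy}
Let $q:=\frac{2n-1}{n-1}$. If $u$ is stable in $\Omega\cap U$, where $U$ is open and $\operatorname{diam}U\le8r_0$, then \eqref{RH} holds. Moreover,
\begin{align}
D(r)&\le CN(r)^2&&\text{if $u$ is stable in }\Omega\cap\{r/4<|x-z|<4r\},\label{DN}\\
\int_{B_{2r}(z)}|\nabla u|^2&\le Cr^{n-2}N(r)^2&&\text{if $u$ is stable in }\Omega\cap B_{4r}(z).\label{DN2}
\end{align}
\end{prop}

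\begin{proof}
Since $2<q<\frac{2n}{n-1}$, Lemma~\ref{lem:int} and self-improvement give \eqref{RH} for balls with $2B\subset\Omega\cap U$.

Now let $x_0\in\partial\Omega$ with $B_{20r}(x_0)\subset U$. For $x\in\Omega\cap B_r(x_0)$ set $\delta=d(x)$ and $B=B_{\delta/8}(x)$. By the interior case with $\gamma=1$, by \eqref{mean}, and by \eqref{hopf} at a boundary point nearest to $x$,
$$
\int_Bg^q\le C\delta^n\Big(\frac1\delta\fint_{4B}u+\theta\Big)^q\le C\delta^{1/2}\Big(\int_{\partial\Omega\cap B_{9\delta}(x)}u_\nu^2\Big)^{q/2}+C\delta^n\theta^q ,
$$
because $n-(n-1)q/2=1/2$. For each $i\ge0$, cover the points of $\Omega\cap B_r(x_0)$ with $2^{-i-1}r<d\le2^{-i}r$ by such balls, so that the balls $B_{9\delta}(x)$ have bounded overlap. Summing over the cover and over $i$, and then using \eqref{flux}, we obtain
$$
\fint_{B_r(x_0)}g^q\le C\Big(r^{1-n}\int_{\partial\Omega\cap B_{10r}(x_0)}u_\nu^2\Big)^{q/2}+C\theta^q\le C\Big(\fint_{B_{20r}(x_0)}g^2\Big)^{q/2}.
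$$
Outside $\Omega$ the function $g$ is constant. Hence the reverse H\"older inequality holds with $m=64$ for all balls with $64B\subset U$, and \eqref{RH} follows.

Finally, cover $\Omega\cap B_{4r}(z)$ with bounded overlap by balls $B_s(x)$ with $s=\frac14\min\{d(x),r\}$. By \eqref{mean} and \eqref{chain}, $\fint_{B_s(x)}g\le C(r/s)^{\beta+1}N(r)/r$. The balls with $s$ comparable to $2^{-i}r$ have total volume at most $C2^{-i}r^n$. So for $\gamma=1/(2\beta+2)$, Jensen's inequality gives $(\fint_{B_{4r}(z)}g^\gamma)^{1/\gamma}\le CN(r)/r$. Now \eqref{DN} and \eqref{DN2} follow from \eqref{RH}, applied to balls of radius $r/16$.
\end{proof}

We turn to the stability inequality. Set $w_y:=(x-y)\cdot\nabla u$. With $X=(x-y)\eta^2$, identity \eqref{rellich} reads
\begin{equation}\label{poh}
\begin{split}
-2\int_\Omega f(u)w_y\eta^2={}&\int_{\partial\Omega}u_\nu^2\,(x-y)\cdot\nu\,\eta^2\\
&+\int\Big(|\nabla u|^2\big((n-2)\eta^2+(x-y)\cdot\nabla\eta^2\big)-2w_y\nabla u\cdot\nabla\eta^2\Big).
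\end{split}
\end{equation}
The function $w_y$ need not vanish on $\partial\Omega$, but for suitable $y$ its negative part does.

\begin{lem}\label{lem:test}
Let $U$ be open, let $u$ be stable in $\Omega\cap U$, and assume that $(x-y)\cdot\nu\le0$ a.e.\ on $\partial\Omega\cap U$. Then for every Lipschitz $\eta$ with compact support in $U$,
\begin{equation}\label{test}
2\int_\Omega f(u)\,w_y^-\eta^2\le\int(w_y^-)^2|\nabla\eta|^2 .
\end{equation}
\end{lem}

\begin{proof}
The assumption says that $(x-y)\cdot\nabla\chi_\Omega\ge0$ in $U$. Hence, for small $s>0$, the map $x\mapsto x_s:=y+(1+s)(x-y)$ sends the points of $\Omega$ near $\operatorname{supp}\eta$ into $\Omega$. At those points $u_s(x):=u(x_s)$ satisfies
$$
-\Delta(u-u_s)=V_s\,(u-u_s)-(2s+s^2)f(u_s),\qquad V_s:=\int_0^1f'\big(u_s+t(u-u_s)\big)\,dt .
$$
Let $\psi_s:=(u-u_s)_+$. Since $0\le\psi_s\le u$, we have $\psi_s\eta\in H^1_0(\Omega\cap U)$. Testing with $\psi_s\eta^2$ and using $Q_u(\psi_s\eta)\ge0$, we get
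$$
(2s+s^2)\int_\Omega f(u_s)\psi_s\eta^2\le\int_\Omega\psi_s^2\Big(|\nabla\eta|^2+\big(V_s-f'(u)\big)\eta^2\Big).
$$
Divide by $s^2$ and let $s\to0$. As $V_s\to f'(u)$ uniformly and $\psi_s/s\to w_y^-$ in $L^2$, we obtain \eqref{test}.
\end{proof}

\begin{defn}\label{def:good}
Let $\ell\ge4$ be an integer and $z\in\overline\Omega$. A dyadic $r\le2^{-\ell}r_0$ is \emph{$\ell$-good} if, with $U:=\{2^{-\ell}r<|x-z|<2^\ell r\}$:
\begin{enumerate}
\item[(G1)] $u$ is stable in $\Omega\cap U$;
\item[(G2)] either $d(z)\ge2^\ell r$ (interior type), or $d(z)\le2^{-\ell}r$ and \eqref{conical} holds with $\delta=2^{-\ell}$ a.e.\ on $\partial\Omega\cap U$ (boundary type);
\item[(G3)] $N(r)\ge2^\ell\theta$.
\end{enumerate}
\end{defn}

Consider nonlinearities $f_j$ (with the same $p$), solutions $u_j$, points $z_j$, and $\ell_j$-good scales $r_j$, all of the same type, with $\ell_j\to\infty$. We rotate coordinates so that $e_{z_j}=e$. Given $\mu_j>0$, set
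$$
v_j(x):=\frac{u_j(z_j+r_jx)-c_j}{\mu_j},
$$
where $c_j=\fint_{P_{r_j}}u_j$ for the interior type and $c_j=0$ for the boundary type. Along a subsequence, the domains $\Omega_j:=(\Omega-z_j)/r_j$ converge locally to a set $\Omega_\infty$. This is either $\R^n$ or a Lipschitz epigraph with $0\in\partial\Omega_\infty$. We write $\mathcal O:=\Omega_\infty\setminus\{0\}$ and $h_j:=-\Delta v_j$ in $\Omega_j$.

\begin{lem}\label{lem:limit}
If $\nabla v_j$ is bounded in $L^2_\loc(\R^n\setminus\{0\})$, then a subsequence of $v_j$ converges strongly in $H^1_\loc(\R^n\setminus\{0\})$ to a function $v$, which vanishes outside $\Omega_\infty$. Moreover:
\begin{enumerate}
\item[(i)] For every Lipschitz $\eta$ with compact support in $\R^n\setminus\{0\}$,
\begin{equation}\label{W}
\int\Big(|\nabla v|^2\big((n-2)\eta^2+x\cdot\nabla\eta^2\big)-2(x\cdot\nabla v)\nabla v\cdot\nabla\eta^2-(x\cdot\nabla v)^2|\nabla\eta|^2\Big)\le0 .
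\end{equation}
\item[(ii)] If $x\cdot\nabla v\equiv0$, then $\nabla v\equiv0$.
\end{enumerate}
\end{lem}

\begin{proof}
By (G3), \eqref{chain}, and \eqref{doubling}, on any compact subset of $\mathcal O$ we have $u_j(z_j+r_j\,\cdot)\ge\theta_j$ for large $j$, and hence $h_j\ge0$. For the boundary type, Poincar\'e's inequality gives $N_j(r_j)-\theta_j\le C\mu_j$. Then (G3) yields $\theta_j/\mu_j\to0$, so that $h_j\ge-o(1)$ throughout $\Omega_j$.

We apply Lemma~\ref{lem:int} with $b=0$ for the interior type, and Proposition~\ref{prop:energy} for the boundary type. In both cases $\nabla v_j$ is bounded in $L^q_\loc(\R^n\setminus\{0\})$ with $q>2$, and $v_j$ is locally bounded in $H^1$ by Poincar\'e's inequality. As $h_j\ge0$, the sequence $h_j$ is bounded in $L^1_\loc(\mathcal O)$, so $v_j$ is precompact in $W^{1,1}_\loc(\mathcal O)$. On compact sets disjoint from $\overline{\Omega_\infty}$, $v_j$ eventually vanishes. Thus a subsequence of $\nabla v_j$ converges a.e., and the $L^q$ bound makes the convergence strong in $L^2_\loc$.

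(i) Let $\eta$ be supported in $U=\{1/R<|x|<R\}$, and set $y_j:=-2^{-\ell_j}R\,e/(8\kappa)$. By (G2), $-o(1)\le(x-y_j)\cdot\nu\le0$ a.e.\ on $\partial\Omega_j\cap U$. So Lemma~\ref{lem:test} applies to $w:=(x-y_j)\cdot\nabla v_j$, and
$$
-2\int h_jw\eta^2\le2\int h_jw^-\eta^2+o(1)\le\int w^2|\nabla\eta|^2+o(1).
$$
We rewrite the left side by \eqref{poh}. The boundary term tends to zero, because \eqref{flux} bounds $\partial_\nu v_j$ in $L^2(\partial\Omega_j\cap U)$. Letting $j\to\infty$ gives \eqref{W}.

(ii) Let $\eta\in C_c^\infty(\mathcal O)$ and $w_j:=x\cdot\nabla v_j$, which tends to $0$ in $L^2_\loc$. Since $|\nabla v|^2$ is homogeneous of degree $-2$, identity \eqref{poh} gives
$$
-2\int h_jw_j\eta^2\to\int|\nabla v|^2\big(\dv(x\eta^2)-2\eta^2\big)=0 .
$$
By \eqref{test} with $y=0$ we also have $\int h_jw_j^-\eta^2\to0$. Hence $\int h_j|w_j|\eta^2\to0$.

Now move the center. For any $y\in\R^n$ we have $((x-y)\cdot\nabla v_j)^-\ge(y\cdot\nabla v_j)_+-|w_j|$, so \eqref{test} yields
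$$
\limsup_{j\to\infty}2\int h_j\,(y\cdot\nabla v_j)_+\,\eta^2\le|y|^2\int|\nabla v|^2|\nabla\eta|^2 .
$$
The left side is homogeneous of degree one in $y$ and the right side of degree two, so the left side is zero. Therefore $h_j|\nabla v_j|\to0$ in $L^1_\loc(\mathcal O)$. By H\"older's inequality, $h_j|\nabla v_j|^\gamma\to0$ in $L^1_\loc(\mathcal O)$ for every $\gamma\in(0,1)$.

By Lemma~\ref{lem:int}, the quantities $\mathcal A$ associated with $v_j$ are bounded in $L^2_\loc(\mathcal O)$. So \eqref{div} gives, for $\varphi\in C_c^\infty(\mathcal O)$,
$$
\Big|\int|\nabla v|^\gamma\nabla v\cdot\nabla\varphi\Big|\le C_\varphi\,\gamma ,
$$
with $C_\varphi$ independent of $\gamma$. Letting $\gamma\to0$ shows that $v$ is harmonic in $\mathcal O$. Finally, if $\zeta\in C_c^\infty(\R^n\setminus\{0\})$ is radial, then $v\zeta\in H^1_0(\mathcal O)$, and so $\int|\nabla v|^2\zeta=-\int v\,\nabla v\cdot\nabla\zeta=0$.
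\end{proof}

We can now prove the decay estimate. Its key feature is the strict inequality for $\sigma$.

\begin{prop}\label{prop:decay}
There are $\ell$, $C_1$, and $\sigma>\frac{n-2}2$, depending only on $\Omega$ and $p$, such that the following holds. If $\rho\le R$ are dyadic and all dyadic scales in $[\rho,R]$ are $\ell$-good, then
\begin{equation}\label{decay}
N(s)\le C_1N(R)+C_1(\rho/s)^\sigma N(\rho)\qquad\text{for all dyadic }s\in[\rho,R].
\end{equation}
\end{prop}

\begin{proof}
We claim that, for $\ell$ large, no $\ell$-good scale $r$ satisfies $D(r)>0$ and
\begin{equation}\label{three}
D(2^ir)\le2^{i/\ell}D(r),\qquad D(2^{-i}r)\le2^{i(n-2+1/\ell)}D(r)\qquad\text{for }1\le i\le\ell-2 .
\end{equation}

\smallskip\noindent{\bf Step 1: The claim implies \eqref{decay}.}
Set $2\sigma:=n-2+1/\ell$ and
$$
b(s):=N(R)^2(s/R)^{1/\ell}+N(\rho)^2(\rho/s)^{2\sigma}.
$$
Consider the maximum of $D(s)/b(s)$ over dyadic $s\in[2^{2-\ell}\rho,2^{\ell-2}R]$. If it is positive and attained in $[\rho,R]$, then \eqref{three} holds at the maximum point, against the claim. For $s$ outside $[\rho,R]$ we have $D(s)\le Cb(s)$ by \eqref{DN} and \eqref{doubling}. Hence $D\le Cb$ on $[\rho,R]$. Summing \eqref{poinc} over the scales between $s$ and $R$ gives \eqref{decay}.

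\smallskip\noindent{\bf Step 2: A lower bound in the limit.}
If the claim fails, there is a sequence as in Lemma~\ref{lem:limit} that satisfies \eqref{three} with $\ell=\ell_j$. Take $\mu_j^2=D_j(r_j)$. Denote by $D_v$ the quantity $D$ for the limit $v$, centered at the origin. For dyadic $\rho\le1\le R$,
\begin{equation}\label{limb}
D_v(1)=1,\qquad D_v(R)\le1,\qquad\rho^{n-2}D_v(\rho)\le1 .
\end{equation}
If $n\le9$, let $\alpha:=n-2$. If $n\ge10$, use $p<p_{JL}$ to choose $0<\alpha<2+2\sqrt{n-1}\le n-2$ with $n-2-\alpha<\frac4{p-1}$. In both cases $\alpha\le n-2$ and $n-2+\alpha-\alpha^2/4>0$.

In \eqref{W} take $\eta=\min\{1,(|x|/2)^{-\alpha/2}\}\,\zeta$, where $\zeta$ is a cutoff equal to $1$ on $\{\rho\le|x|\le R\}$ and supported in $\{\rho/2\le|x|\le2R\}$, with $R\ge2$. The integrand equals $(n-2)|\nabla v|^2$ on $B_2\setminus B_\rho$. On $B_R\setminus B_2$ it equals
$$
\eta^2\Big((n-2-\alpha)|\nabla v|^2+\big(2\alpha-\tfrac{\alpha^2}4\big)(\partial_rv)^2\Big)\ge c\,|x|^{-\alpha}(\partial_rv)^2 .
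$$
Therefore
$$
\int_{B_2\setminus B_\rho}|\nabla v|^2+\int_{B_R\setminus B_2}|x|^{-\alpha}(\partial_rv)^2\le C\rho^{n-2}D_v(\rho)+CR^{n-2-\alpha}D_v(R).
$$
By \eqref{limb} this shows that $\nabla v\in L^2(B_2)$. It follows that $v\in H^1_\loc(\R^n)$ and that $\rho^{n-2}D_v(\rho)\to0$ as $\rho\to0$. Since $D_v(1)=1$, we conclude that
\begin{equation}\label{lower}
1+\int_{B_R\setminus B_2}|x|^{-\alpha}(\partial_rv)^2\le CR^{n-2-\alpha}D_v(R)\qquad\text{for all dyadic }R\ge2 .
\end{equation}

\smallskip\noindent{\bf Step 3: Contradiction for $n\le9$.}
Here \eqref{limb} and \eqref{lower} give $c\le D_v(R)\le1$ for dyadic $R\ge2$, and $\int_{\{|x|>2\}}|x|^{2-n}(\partial_rv)^2<\infty$. For each $i\ge4$ choose $j=j(i)$ so large that the scale $2^ir_j$ is $i$-good, which is possible by \eqref{doubling}. Choose it also so that the gradients of $v_j(2^i\,\cdot)$ and $v(2^i\,\cdot)$ differ by at most $1/i$ in $L^2(B_{2^i}\setminus B_{2^{-i}})$. Lemma~\ref{lem:limit} applies to the scales $2^ir_{j(i)}$ with the factors $\mu_{j(i)}$. Its limit $\tilde v$ satisfies $x\cdot\nabla\tilde v\equiv0$ and $D_{\tilde v}(1)\ge c$. This contradicts Lemma~\ref{lem:limit}(ii).

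\smallskip\noindent{\bf Step 4: Contradiction for $n\ge10$.}
By \eqref{JL}, we have $f\le(p+1)G$ and $G(Mt)\le M^pG(t)$ for $t\ge t_0$ and $M\ge1$. Set $N_j:=N_j(r_j)$ and $\tau_j:=r_j^2G_j(N_j)/\mu_j$. Note that $\mu_j\le CN_j$ by \eqref{DN}. Along a subsequence, one of two cases occurs.

\emph{Case 1: $\tau_j\ge\tau>0$.} Fix a dyadic $R\ge1$ and let $\xi_j:=N_j(Rr_j)/N_j$. For large $j$, \eqref{Fbound} gives
$$
\tau R^2\min\{1,\xi_j\}^p\le CD_{v_j}(R)^{1/2}\le C .
$$
So there is $R_1$ such that, if $R\ge R_1$, then $\xi_j\le\frac12$ for large $j$. Taking $R=R_1$ and using \eqref{poinc}, we get $N_j\le2(N_j-N_j(R_1r_j))\le C\mu_j$. Then \eqref{DN} yields $D_{v_j}(R)^{1/2}\le C\xi_j$. Inserting this above and letting $j\to\infty$, we find $D_v(R)\le CR^{-4/(p-1)}$ for $R\ge R_1$. By the choice of $\alpha$, this contradicts \eqref{lower}.

\emph{Case 2: $\tau_j\to0$.} Let $0\le\varphi\in C_c^\infty(\mathcal O)$ and $M\ge2$, and write $\tilde u_j:=u_j(z_j+r_j\,\cdot)$. On $\operatorname{supp}\varphi\cap\{\tilde u_j\le MN_j\}$ we have $0\le h_j\le(p+1)M^p\tau_j$ for large $j$. The functions $\psi_j:=(\tilde u_j-N_j)_+/\mu_j$ are bounded in $H^1_\loc(\mathcal O)$ by Poincar\'e's inequality, and $\psi_j\ge cM$ on $\{\tilde u_j>MN_j\}$. Hence
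$$
\int_{\{\tilde u_j>MN_j\}}h_j\varphi\le\frac CM\int\nabla v_j\cdot\nabla(\psi_j\varphi)\le\frac{C_\varphi}M .
$$
Thus $h_j\to0$ in $L^1_\loc(\mathcal O)$, and $v$ is harmonic in $\mathcal O$. Also $\int_{B_R}|\nabla v|^2\le CR^{n-2}$ for $R\ge1$.

For the interior type, $v$ is then harmonic in $\R^n$ and $\fint_{B_R}|\nabla v|^2\to0$, so $v$ is constant. For the boundary type, $v\ge0$ is subharmonic in $\R^n$, and it is bounded since $\fint_{B_R}v^2\le C$ by Poincar\'e's inequality. As $v$ vanishes on a cone, averaging over large balls gives $\sup v\le(1-c)\sup v$, so $v=0$. Both conclusions contradict $D_v(1)=1$.
\end{proof}

From now on $\ell$ is fixed as in Proposition~\ref{prop:decay}, and \emph{good} means $\ell$-good. Supercriticality enters through the next lemma. For $K\ge t_0$ set $\Theta_K:=F(T(K))+t_0\max_{[0,t_0]}|f|$.

\begin{lem}\label{lem:poho}
Assume \eqref{sharp}. If $s\le r_0$ and $K\ge N(s)$, then
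\begin{equation}\label{trunc}
\int_{B_{5s/4}(z)\cap\{u\le K\}}|\nabla u|^2\le Cs^{n-2}D(s)+Cs^n\Theta_K .
\end{equation}
If $\Omega$ is star-shaped, then $\int_{\{u\le K\}}|\nabla u|^2\le2^*|\Omega|\,\Theta_K$ for every $K\ge t_0$.
\end{lem}

\begin{proof}
Considering separately $t\le t_0$, $t_0\le t\le T(K)$, and $t\ge T(K)$, we see that
\begin{equation}\label{FK}
-\Theta_K\le F(t)\le\Theta_K+\frac1{2^*}(t-K)_+f(t)\qquad\text{for all }t\ge0 .
\end{equation}
Let $\eta$ be a cutoff equal to $1$ on $B_{5s/4}(z)$ and supported in $B_{3s/2}(z)$, and let $y=z+se/(4\kappa)$. Then $(x-y)\cdot\nu\ge0$ on $\partial\Omega\cap B_{2s}(z)$. With $A':=B_{3s/2}(z)\setminus B_{5s/4}(z)$, identity \eqref{rellich} for $X=(x-y)\eta$ gives
$$
\int|\nabla u|^2\eta\le2^*\int F(u)\eta+C\int_{A'}\big(|\nabla u|^2+|F(u)|\big).
$$
Since $K\ge\fint_{P_s}u$, Poincar\'e's inequality yields $\int_{A_s}(u-K)_+^2\le Cs^nD(s)$. We now use \eqref{FK} and test the equation with $(u-K)_+\eta$:
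$$
2^*\int F(u)\eta\le\int_{\{u>K\}}|\nabla u|^2\eta+Cs^{n-2}D(s)+Cs^n\Theta_K .
$$
In the same way, with a cutoff for $A'$ in $A_s$, we get $\int_{A'}|F(u)|\le Cs^{n-2}D(s)+Cs^n\Theta_K$. The energy on $\{u>K\}$ cancels, and \eqref{trunc} follows. If $\Omega$ is star-shaped with respect to $y$, the same computation with $\eta\equiv1$ has no error terms.
\end{proof}

The last result of this section says how much $u$ can grow across one neck.

\begin{prop}\label{prop:neck}
There is $C_2=C_2(\Omega,p)$ with the following property. Let $\rho\le R$ be dyadic, let all dyadic scales in $[\rho,R]$ be good, and let $a\ge N(R)$.
\begin{enumerate}
\item[(i)] If \eqref{sharp} holds, then $N(\rho)\le a\,\big(T(C_2a)/a\big)^{C_2}$.
\item[(ii)] If $u$ is stable in $\Omega$, then $N(\rho)\le C_2a$.
\end{enumerate}
\end{prop}

\begin{proof}
We will choose first a large dyadic $\Lambda$ and then a large $H\ge\max\{C_1,\Lambda^\sigma\}$. Set $K:=Ha$ and $M:=N(\rho)$. We may assume that $M>2C_0K$.

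Let $r\in[\rho,R]$ be the largest dyadic scale with $N(r)>2C_0K$. By \eqref{doubling}, $N(r)\le2C_0^2K$ and $u\ge K$ on $P_r$. Also by \eqref{doubling}, $s:=\Lambda r\le R$ once $H$ is large in terms of $\Lambda$. Applying \eqref{decay} on $[r,R]$, we get
$$
N(s)\le C_1a+2C_0^2C_1\Lambda^{-\sigma}K\le C\Lambda^{-\sigma}K\le K/4
$$
for $\Lambda$ large. So the function $(\min\{u,K\}-K/2)_+$ vanishes on at least half of $P_s$, and it equals $K/2$ on $P_r$. The Sobolev--Poincar\'e inequality in $B_{5s/4}(z)$ gives, with $c$ independent of $\Lambda$,
\begin{equation}\label{cap}
cK^2r^{n-2}\le\int_{B_{5s/4}(z)\cap\{u\le K\}}|\nabla u|^2 .
\end{equation}
On the other hand, $s^{n-2}N(s)^2\le C\Lambda^{n-2-2\sigma}K^2r^{n-2}$, and $n-2-2\sigma<0$. In case (ii), this and \eqref{DN2} contradict \eqref{cap} for $\Lambda$ large, so (ii) is proved.

In case (i), write $T=T(K)$. By \eqref{cap}, \eqref{trunc}, and \eqref{DN},
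$$
cK^2\le C\Lambda^{n-2-2\sigma}K^2+C\Lambda^nr^2\big(F(T)+\theta^2\big).
$$
We fix $\Lambda$ to absorb the first term on the right. Since $\theta\le K/H$ and $r\le1$, we can then fix $H$ to absorb $\theta^2$. This leaves
\begin{equation}\label{rlow}
K^2\le Cr^2F(T).
\end{equation}
Next, \eqref{decay} on $[\rho,R]$ at the scale $r$ gives $K\le C_1(\rho/r)^\sigma M$, that is, $r\le C\rho\,(M/K)^{1/\sigma}$. Suppose that $m:=M/(2C_0)\ge T$. By \eqref{Fbound} and \eqref{DN}, $\rho^2F(m)\le CM^2$. By \eqref{sharp}, $F(t)/t^{2^*}$ is nondecreasing on $[t_0,\infty)$, so $F(T)\le(T/m)^{2^*}F(m)$. Inserting these three bounds in \eqref{rlow}, we obtain
$$
(M/K)^{\frac4{n-2}-\frac2\sigma}\le C\,(T/K)^{2^*}.
$$
The exponent on the left is positive. So, whether or not $m\ge T$, we have $M\le CK(T/K)^C$. As $T$ is nondecreasing and $T(C_2a)/a\ge C_2$, this gives (i) for every sufficiently large $C_2$.
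\end{proof}

\section{Uniform bounds: proofs of the theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{harnack}}
Define $\Phi$ with a constant $C\ge C_2$ so large that each constant factor below is at most $C$. Since $\Phi(a)\ge Ca$, such a factor costs one application of $\Phi$. Fix $z\in\Omega$ and set $r_1:=2^{-\ell}r_0$. By \eqref{mean} and a Harnack chain from $B_*$ to $P_{r_1}$, we have $N(r_1)\le Ca$.

\smallskip\noindent{\bf Case 1: $\Omega$ is almost conical.}
If $N(r)<2^\ell\theta$ for arbitrarily small dyadic $r$, then $u(z)\le2^\ell\theta$ and we are done. Otherwise, we replace $r_1$ by the smallest dyadic $r\le r_1$ with $N(r)<2^\ell\theta$, if there is one. Then still $N(r_1)\le Ca$, and (G3) holds at all dyadic scales below $r_1$.

Among $k+1$ disjoint open subsets of $\Omega$, the solution is stable in at least one. Indeed, otherwise we would find $k+1$ negative directions for $Q_u$ with disjoint supports. The annuli $U$ in Definition~\ref{def:good} for $r=2^{-i}$ are disjoint when $i$ runs over a residue class modulo $2\ell$. Hence (G1) fails at no more than $2\ell k$ scales. Condition (G2) fails at no more than $(2\ell+1)(J+1)$ scales, where $J$ corresponds to $\delta=2^{-\ell}$.

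So the dyadic scales below $r_1$ consist of $m\le C(k+1)$ scales that are not good, and at most $m+1$ runs of good scales. Each step onto a scale that is not good, or onto the first scale of a run, multiplies $N$ by at most $C_0$. By Proposition~\ref{prop:neck}(i), a bound $a'$ for $N$ at the first scale of a run gives the bound $\Phi(a')$ on the whole run. Thus $N(r)$ is bounded, for all small dyadic $r$, by the $(3m+3)$-th iterate of $\Phi$ at $a$. Letting $r\to0$ bounds $u(z)$.

\smallskip\noindent{\bf Case 2: $n=3$ and $\Omega$ is only Lipschitz.}
Let $r_2$ be the largest dyadic number not exceeding $\min\{2^{-\ell}d(z),r_1\}$. Below $r_2$, condition (G2) always holds. It therefore suffices to prove that $N(r_2)\le C^{k+1}a$, and then to argue as in Case 1 starting from $r_2$.

Let $\bar z\in\partial\Omega$ be nearest to $z$, and let $\bar N$ be the quantity $N$ centered at $\bar z$. For some $R\in\{16^{-i}r_1:0\le i\le k\}$, the solution is stable in $\Omega\cap\{R/4<|x-\bar z|<4R\}$. By \eqref{doubling}, $\bar N(R)\le C^{k+1}a$. If $d(z)>R/8$, then \eqref{doubling} also gives $N(r_2)\le C^{k+1}a$. If $d(z)\le R/8$, we use \eqref{hopf}, \eqref{flux}, and \eqref{DN}. For $n=3$ the powers of the radii cancel, so
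$$
\fint_{B_{2d(z)}(\bar z)}u\le C\Big(\int_{\partial\Omega\cap B_R(\bar z)}u_\nu^2\Big)^{1/2}+C\theta\le C\bar N(R).
$$
The ball $P_{r_2}$ lies in $B_{2d(z)}(\bar z)$ and has comparable radius. Hence $N(r_2)\le C^{k+1}a$ again.

\smallskip
Finally, under \eqref{AR} with $\epsilon\le1$ we have $T(K)\le(2^*+\epsilon)K/\epsilon\le7K/\epsilon$. So $\Phi(a)\le(7C/\epsilon)^Ca$, and \eqref{exp} follows.\qed

\subsection{Proof of Theorem \ref{main}}
Fix a ball $B_*$ of radius at most $1$ with $4B_*\subset\Omega$. Passing from $f$ to $\lambda f$ does not change $t_0$, $T$, $\epsilon$, or $p$, and $\theta\le t_0+\hat\lambda\max_{[0,t_0]}|f|$. By Theorem~\ref{harnack}, it is enough to bound $m:=\inf_{B_*}u$ independently of $k$. We may assume that $m\ge t_0$.

\smallskip\noindent{\bf The case $\lambda\ge\check\lambda$.}
On $B_*$ we have $f(u)\ge F(m)/m$. Testing the equation with a cutoff in $B_*$ and using \eqref{mean}, we get
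$$
\check\lambda\,F(t_0)\,t_0^{-2^*}m^{2^*-1}\le\check\lambda\,\frac{F(m)}m\le C\int_{B_*}u\le C(m+\theta).
$$
This bounds $m$ and proves (i) and (ii).

\smallskip\noindent{\bf The case of small $\lambda$ in a star-shaped domain.}
Let $\Theta$ be the constant $\Theta_{t_0}$ associated with $f$. By Poincar\'e's inequality and the last assertion of Lemma~\ref{lem:poho}, applied to $\lambda f$,
$$
t_0^2|B_*|\le\int_\Omega\min\{u,t_0\}^2\le C\lambda\Theta .
$$
So $m\ge t_0$ forces $\lambda\ge ct_0^2/\Theta$, and the previous case applies with this lower bound. This proves (iii). Since $T(t_0)\le7t_0/\epsilon$ under \eqref{AR}, the dependence of the constants is as stated in Remark~\ref{rem:dep}.\qed

\subsection{Proof of Theorem \ref{stable}}
Here \eqref{weak} holds for every $t_0>0$. We repeat the proof of Theorem~\ref{harnack} with $k=0$, using part (ii) of Proposition~\ref{prop:neck} in place of part (i). This gives $\|u\|_{L^\infty(\Omega)}\le C(\inf_{B_*}u+\theta)$. As $t_0\to0$ we have $\theta\to f(0)$. Since $-\Delta u\ge f(0)$, comparison with the torsion function of $\Omega$ gives $f(0)\le C\inf_{B_*}u$.\qed

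\appendix

\section{Almost conical domains}\label{app:dom}

Let $z\in\overline\Omega$ and $\delta\in(0,1)$.

\emph{$C^1$ domains.} Let $\bar z\in\partial\Omega$ be nearest to $z$. For $x\in\partial\Omega$ we have $|x-\bar z|\le2|x-z|$. So there is $r_\delta>0$, independent of $z$, such that $|(x-z)\cdot\nu(x)|\le d(z)+\frac\delta2|x-z|$ whenever $|x-z|\le r_\delta$. Thus \eqref{conical} can fail only if $d(z)\le|x-z|\le2d(z)/\delta$ or $r_\delta\le|x-z|\le\operatorname{diam}\Omega$.

\emph{Lipschitz polyhedra.} On a face contained in a hyperplane $\Pi$ we have $|(x-z)\cdot\nu|=\operatorname{dist}(z,\Pi)\le|x-z|$. So on each of the finitely many faces, \eqref{conical} can fail only if $\operatorname{dist}(z,\Pi)\le|x-z|\le\operatorname{dist}(z,\Pi)/\delta$.

\emph{Convex domains.} Take $z=0$, so that $x\cdot\nu\ge0$ and $\frac12\Omega\subset\Omega$. The function $V(s):=s^{-n}|\Omega\cap B_s|$ satisfies
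$$
V(s)-V(2s)=s^{-n}\big|(\Omega\setminus\tfrac12\Omega)\cap B_s\big|\ge0 .
$$
Suppose \eqref{conical} fails at a point $x$ with $r\le|x|<2r$. For $y\in\Omega\cap B_{\delta r/2}(x)$ we have $(2y-x)\cdot\nu(x)>0$, so $2y\notin\Omega$. Hence $V(4r)-V(8r)\ge c\delta^n$. Since $0\le V\le|B_1|$, this happens for at most $C\delta^{-n}$ dyadic values of $r$.

\section{Optimality of the assumptions and of the rate}\label{app:ex}

We use the Cwikel--Lieb--Rozenblum bound \cite{LY}: for $n\ge3$, the operator $-\Delta-V$ has at most $C_n\int V_+^{n/2}$ negative Dirichlet eigenvalues.

\subsection{No finite limit suffices in \eqref{sharp}}
Fix $b>0$. Let $f\in C^1$ be positive, nondecreasing, and convex, with $f(t)=(t-b)^{p_S}$ for $t\ge b+1$. Then $t-2^*F(t)/f(t)\to b$, and all the other assumptions of Theorem~\ref{main} hold for large $t_0$.

For $M>1$, let $U$ be the radial solution of $-\Delta U=f(U)$ with $U(0)=b+M$, and let $R_M$ be its first zero. As long as $U\ge b+1$ we have $U=b+V$, where $V$ is the standard bubble with $-\Delta V=V^{p_S}$ and $V(0)=M$. This holds up to a radius that tends to $0$ as $M\to\infty$. Beyond that radius $f(0)\le f(U)\le1$, so
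$$
f(0)\,r^n/n\le-r^{n-1}U'\le-r^{n-1}V'+r^n/n .
$$
The first inequality gives $R_M\le C$. The second gives $U\ge b-r^2/2n$, and hence $R_M^2\ge2nb$.

Thus $u:=U(R_M\,\cdot)$ solves the problem in $B_1$ with $\lambda=R_M^2\in[2nb,C^2]$, and $u(0)\to\infty$ as $M\to\infty$. However, $f'(U)\le C+p_SV^{4/(n-2)}$, and $\int_{\R^n}V^{2^*}$ does not depend on $M$. So $\ind(u,B_1)$ stays bounded.

\subsection{The exponential rate is attained}
Let $f(t)=(1+t)^p$ with $p_S<p$, and with $p<p_{JL}$ if $n\ge10$. Let $W$ be the positive radial solution of $-\Delta W=W^p$ in $\R^n$ with $W(0)=1$, see \cite{JL}. Integrating the inequality $-W'\ge rW^p/n$ gives $W^{1-p}\ge1+(p-1)r^2/2n$. For $R\ge2$, the function $u(x):=W(Rx)/W(R)-1$ solves the problem in $B_1$ with $\lambda=R^2W(R)^{p-1}\le2n/(p-1)$. Moreover,
$$
1+u(0)\ge cR^{2/(p-1)},\qquad\lambda f'(u)=pR^2W(Rx)^{p-1}\le\frac{CR^2}{1+R^2|x|^2}.
$$
The second bound gives $\ind(u,B_1)\le C\log R$. Hence for every large $k$ there is a solution with index at most $k$ and $\|u\|_{L^\infty}\ge e^{ck}$.

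\subsection{The roles of $\check\lambda$ and $p_{JL}$}
For every $p>1$, an annulus carries a positive radial solution $U$ of $-\Delta U=U^p$ with zero boundary values \cite{KW}. The functions $\lambda^{-1/(p-1)}U$ solve $-\Delta u=\lambda u^p$, all have the same index, and blow up as $\lambda\to0$. So Theorem~\ref{main}(iii) does not extend to all smooth domains.

Finally, by \cite{JL} the problem in the ball has an unbounded family of stable solutions, with $\lambda$ converging to a positive limit, in the following cases: $f(t)=(1+t)^p$ with $n\ge11$ and $p\ge p_{JL}$, and $f(t)=e^t$ with $n\ge10$. Since $(1+t)^p$ satisfies $tf\le(p+1)F$, assumption \eqref{JL} cannot be dropped, and its range of exponents cannot be enlarged.

\end{document}
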